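\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{The basic invariant of hypergraphs:\\ a short proof of the reciprocity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In arXiv:1806.08546 Aval, Karaboghossian and Tanasa prove that the basic invariant of a hypergraph, evaluated at a negative integer, counts up to sign the compatible pairs of acyclic orientations and colorings. We give a short and self-contained proof of this theorem. Removing the largest color gives a recurrence for the invariant, and one inclusion-exclusion shows that the signed number of compatible pairs continues the same recurrence on negative integers. No antipode, polytope, poset or earlier reciprocity theorem is needed.
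\end{abstract}

\section{Introduction}

Hopf monoids \cite{AM} describe how combinatorial objects are merged and split, and Aguiar and Ardila \cite{AA} showed how to attach polynomial invariants to them. For graphs, the so-called basic invariant is the chromatic polynomial, whose values on negative integers were interpreted by Stanley \cite{Sta73}. For hypergraphs, Aval, Karaboghossian and Tanasa \cite{AKT} found that it counts the colorings in which every edge has a single vertex of maximal color, and they extended Stanley's reciprocity theorem to this setting \cite[Theorem 24]{AKT}.

Several proofs of their theorem are known. The original one expands the invariant in iterated power sums, evaluates these on negative integers with Bernoulli numbers, and then computes an alternating sum over set compositions constrained by a directed graph. Karaboghossian \cite{Kar} treats all characters, both by a similar method and with the antipode formula of \cite{AA}. Rehberg \cite{Reh} uses Ehrhart--Macdonald reciprocity and a description of the vertices of hypergraphic polytopes. One can also attach a poset to each acyclic orientation and quote Stanley's reciprocity for order polynomials \cite{Sta74}, in the spirit of the work of Billera, Jia and Reiner on generalized permutahedra \cite{BJR}. This is the shortest route we know of, but it leaves the passage to negative integers to the quoted theorem.

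In this paper, we prove the reciprocity theorem (Theorem \ref{chi-n}) directly from the definitions. The invariant satisfies an immediate recurrence, obtained by removing the vertices of the largest color (Lemma \ref{up}). The compatible pairs satisfy the same recurrence read backwards and with signs (Lemma \ref{down}). The two counts therefore form a single solution of a difference equation on $\mathbb{Z}$, and this solution is a polynomial. The only auxiliary fact is that a function with polynomial differences is a polynomial.

Inclusion-exclusion on the sinks of an acyclic orientation is a classical idea, which underlies the inversion formula of Cartier and Foata \cite{CF} and Viennot's heaps \cite{Vie}. The arguments closest to ours are those of Gessel \cite{Ges}, Lass \cite{Las}, and Bernardi and Nadeau \cite{BN} for graphs. They write the chromatic polynomial as a coefficient in a power of the generating series of independent sets, and then invert this series. This relies on all color classes being subject to the same condition, which fails for hypergraphs. Our contribution is to apply the sieve to the orientation and the coloring together, and to the largest color only. This works for every hypergraph and makes the generating series unnecessary.

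\section{Definitions and reminders}

Throughout, $I$ is a finite set, $[n]=\{1,\dots,n\}$ with $[0]=\emptyset$, and the ground field has characteristic zero.

\subsection{The Hopf monoid of hypergraphs}

We recall from \cite{AA} and \cite{AKT} only what is needed to define the invariant.

A \textit{hypergraph} $H$ over $I$ is a finite multiset of non-empty subsets of $I$, its \textit{edges}. The elements of $I$ are its \textit{vertices}. A vertex may belong to no edge, and the copies of a repeated edge are regarded as different edges. Hypergraphs span a Hopf monoid $HG$ whose product is the disjoint union and whose co-product is, for $I=S\sqcup T$,
$$\Delta_{S,T}(H)=H_{|S}\otimes H_{/S},\qquad H_{|S}=\{e\in H\,|\,e\subseteq S\},\qquad H_{/S}=\{e\cap T\,|\,e\in H,\ e\nsubseteq S\}.$$

A \textit{decomposition} $(S_1,\dots,S_n)\vdash I$ is a sequence of disjoint, possibly empty, sets with union $I$. Iterating the co-product gives $\Delta_{S_1,\dots,S_n}(H)=H_1\otimes\dots\otimes H_n$, where $H_i$ is obtained by restricting $H$ to $S_1\cup\dots\cup S_i$ and intersecting with $S_i$ the edges that meet $S_i$. Thus each edge $e$ of $H$ contributes exactly one edge: the set $e\cap S_i$ in $H_i$, where $i$ is the largest index for which this set is non-empty.

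\begin{definition}
\label{definv}
Let $\zeta(H)=1$ if all the edges of $H$ are singletons, and $\zeta(H)=0$ otherwise. The \textit{basic invariant} of a hypergraph $H$ over $I$ is given, for $n\geq 0$, by
$$\chi_I(H)(n)=\sum_{(S_1,\dots,S_n)\vdash I}\zeta(H_1)\cdots\zeta(H_n).$$
We abbreviate $\chi_I(H)$ to $\chi_H$.
\end{definition}

It is known that $\chi_H$ is a polynomial in $n$ \cite{AA}, which gives a meaning to $\chi_H(-n)$. We do not assume this, since it will come out of the proof.

\subsection{A useful fact on polynomials}

\begin{proposition}
\label{poly}
Let $g:\mathbb{Z}\rightarrow\mathbb{Q}$. If $m\mapsto g(m+1)-g(m)$ is a polynomial function on $\mathbb{Z}$, then so is $g$.
\end{proposition}

\begin{proof}
Write $g(m+1)-g(m)=\sum_k a_k\binom{m}{k}$. By Pascal's rule, the polynomial $g(0)+\sum_k a_k\binom{m}{k+1}$ has the same differences as $g$. It also has the same value at $0$, so it equals $g$ on $\mathbb{Z}$.
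\end{proof}

\section{Basic invariant of hypergraphs}

In this section, $H$ is a hypergraph over $I$. The next two definitions are those of \cite{AKT}.

\begin{definition}
A \textit{coloring of $H$ with $[n]$} is a map $c:I\rightarrow[n]$. A vertex $v$ of an edge $e$ is \textit{maximal in $e$} if $c(v)=\max c(e)$. We call $c$ \textit{proper} if every edge has exactly one maximal vertex.
\end{definition}

\begin{definition}
An \textit{orientation} $f$ of $H$ chooses in each edge $e$ a vertex $f(e)$, which we call its \textit{head}. We write $e\to e'$ when $f(e)\in e'\setminus\{f(e')\}$. A \textit{directed cycle} is a sequence of distinct edges such that $e_1\to e_2\to\dots\to e_k\to e_1$, and $f$ is \textit{acyclic} if there is none. The set of acyclic orientations is denoted by $\mathcal{A}_H$.

An orientation $f$ and a coloring $c$ are \textit{compatible} if $f(e)$ is maximal in $e$ for every edge $e$. They are \textit{strictly compatible} if moreover $c$ is proper.
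\end{definition}

By a \textit{compatible pair of $H$ with $[n]$} we always mean a pair $(f,c)$ where $f$ is an acyclic orientation and $c$ is a coloring with $[n]$ compatible with $f$. Let $\psi_H(n)$ be the number of these pairs. Note that $\chi_H(0)=\psi_H(0)$, since both equal $1$ if $I=\emptyset$ and $0$ otherwise.

We begin with the interpretation of $\chi_H$ on non-negative integers \cite[Theorem 18]{AKT}, which is a restatement of Definition \ref{definv}. The expansion in power sums that accompanies it in \cite{AKT} will not be needed.

\begin{theorem}
\label{chi}
For $n\geq 0$, $\chi_H(n)$ is the number of proper colorings of $H$ with $[n]$. Equivalently, it is the number of strictly compatible pairs of acyclic orientations and colorings with $[n]$.
\end{theorem}

\begin{proof}
Identify a coloring $c$ with the decomposition $(c^{-1}(1),\dots,c^{-1}(n))$. The edge that $e$ contributes to $H_1\otimes\dots\otimes H_n$ is the set of its maximal vertices. Hence $\zeta(H_1)\cdots\zeta(H_n)$ is $1$ if $c$ is proper and $0$ otherwise. A proper coloring is compatible with exactly one orientation $f$, and $f$ is acyclic because $e\to e'$ implies $c(f(e))<c(f(e'))$.
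\end{proof}

We now turn to negative integers, for which we need two lemmas. Both are sums over the following sets.

\begin{definition}
A set $A\subseteq I$ is \textit{stable} if it has at most one vertex in each edge of $H$. In particular, the empty set is stable. We denote by $H-A$ the hypergraph over $I\setminus A$ formed by the edges of $H$ disjoint from $A$.
\end{definition}

\begin{lemma}
\label{up}
For $n\geq 0$, we have
$$\chi_H(n+1)=\sum_{A\text{ stable}}\chi_{H-A}(n).$$
\end{lemma}

\begin{proof}
Let $c$ be a coloring with $[n+1]$ and let $A=c^{-1}(n+1)$. If an edge $e$ meets $A$, its maximal vertices are those of $e\cap A$. So $c$ is proper if and only if $A$ is stable and $c$ restricts to a proper coloring of $H-A$ with $[n]$.
\end{proof}

In a compatible pair, the vertices of the largest color need not form a stable set. We therefore keep only some of them.

\begin{definition}
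Let $(f,c)$ be a compatible pair of $H$ with $[n]$. A \textit{summit} of $(f,c)$ is a vertex of color $n$ which is the head of every edge containing it.
\end{definition}

\begin{example}
\label{ex}
Let $H$ be the hypergraph over $[4]$ with edges $e=\{1,2,3\}$ and $e'=\{2,3,4\}$, and let $n=2$. Give the color $2$ to the vertices $1$ and $2$, and the color $1$ to the others. Compatibility forces $f(e')=2$ and leaves two choices for $f(e)$, both acyclic. If $f(e)=1$, the only summit is $1$. If $f(e)=2$, the only summit is $2$.
\end{example}

\begin{lemma}
\label{down}
For $n\geq 1$, we have
$$\psi_H(n-1)=\sum_{A\text{ stable}}(-1)^{|A|}\,\psi_{H-A}(n).$$
\end{lemma}

\begin{proof}
Consider the compatible pairs $(f,c)$ of $H$ with $[n]$. The summits of such a pair form a stable set, because an edge has only one head. By inclusion-exclusion, the number of pairs without a summit is thus $\sum_{A\text{ stable}}(-1)^{|A|}N_A$, where $N_A$ is the number of pairs for which every element of $A$ is a summit. It remains to identify these numbers.
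\begin{itemize}
\item \textit{There are $\psi_H(n-1)$ pairs without a summit.} A pair that does not use the color $n$ has no summit. Conversely, suppose that $(f,c)$ has no summit. Then every vertex of color $n$ lies in an edge whose head is another vertex, and this head has color $n$ too, by compatibility. If the color $n$ were used, repeating this step would give an infinite sequence $e_1\to e_2\to\cdots$, and the first repeated edge would close a directed cycle. So $c$ takes its values in $[n-1]$.

\item \textit{For $A$ stable, $N_A=\psi_{H-A}(n)$.} A pair counted by $N_A$ restricts to a compatible pair of $H-A$ with $[n]$. Conversely, there is exactly one way to extend a compatible pair of $H-A$ so that the elements of $A$ become summits: color them with $n$, and take as head of each edge meeting $A$ its unique vertex in $A$. The extension is compatible because $n$ is the largest color. If $e$ meets $A$, then $f(e)$ is the head of every edge containing it, so no edge $e'$ satisfies $e\to e'$. A directed cycle would therefore lie in $H-A$, and the extension is acyclic.\qedhere
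\end{itemize}
\end{proof}

The main result follows by putting the two recurrences end to end.

\begin{theorem}[Reciprocity theorem on hypergraphs, {\cite[Theorem 24]{AKT}}]
\label{chi-n}
For every hypergraph $H$ over $I$, the function $\chi_I(H)$ is a polynomial, and for every $n\geq 0$ the number of compatible pairs of acyclic orientations and colorings of $H$ with $[n]$ equals $(-1)^{|I|}\chi_I(H)(-n)$. In particular, $(-1)^{|I|}\chi_I(H)(-1)=|\mathcal{A}_H|$.
\end{theorem}

\begin{proof}
Since $\chi_H(0)=(-1)^{|I|}\psi_H(0)$, we can define a function $g_H$ on $\mathbb{Z}$ by
$$g_H(n)=\chi_H(n)\quad\text{and}\quad g_H(-n)=(-1)^{|I|}\psi_H(n)\qquad\text{for } n\geq 0.$$
For every $m\in\mathbb{Z}$, we have
$$g_H(m+1)=\sum_{A\text{ stable}}g_{H-A}(m).$$
Indeed, for $m\geq 0$ this is Lemma \ref{up}, and for $m=-n<0$ it is Lemma \ref{down} multiplied by $(-1)^{|I|}$, as $H-A$ has $|I|-|A|$ vertices.

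The term $A=\emptyset$ is $g_H(m)$. Hence $g_H(m+1)-g_H(m)$ is a sum, empty if $I=\emptyset$, of terms $g_{H-A}(m)$ where $H-A$ has fewer vertices than $H$. By induction on $|I|$ and Proposition \ref{poly}, $g_H$ is a polynomial function on $\mathbb{Z}$. It agrees with $\chi_H$ on non-negative integers, so it is the polynomial $\chi_H$, and $(-1)^{|I|}\chi_H(-n)=\psi_H(n)$.

Finally, the only coloring with $[1]$ is compatible with every orientation, so $\psi_H(1)=|\mathcal{A}_H|$.
\end{proof}

\begin{example}
The stable sets of the hypergraph of Example \ref{ex} are $\emptyset$, the four singletons and $\{1,4\}$. Removing $1$ or $4$ leaves one edge on three vertices, and removing any other non-empty stable set leaves no edge. For $n=1$ and $n=2$, Lemma \ref{down} reads
$$0=\psi_H(1)-(3+1+1+3)+1,\qquad \psi_H(1)=\psi_H(2)-(15+8+8+15)+4.$$
So $\psi_H(1)=7$ and $\psi_H(2)=49$. These are the values at $-1$ and $-2$ of the polynomial $\chi_H(n)=n^4-\frac{8}{3}n^3+\frac{5}{2}n^2-\frac{5}{6}n$ computed in \cite{AKT}.
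\end{example}

\section{Application to other Hopf monoids}

In \cite[Section 4]{AKT}, Theorems \ref{chi} and \ref{chi-n} are applied to simple hypergraphs, graphs, simplicial complexes, building sets, set partitions and paths. We look at what our recurrences become in some of these cases. The results of this section are known, and are not used in the proof above.

\subsection{Graphs}

When all edges have two vertices, proper colorings and acyclic orientations have their usual meaning, and the stable sets are the independent sets. Theorem \ref{chi-n} is then Stanley's theorem \cite{Sta73}. For $n=1$ the summits are the sinks, and Lemma \ref{down} is the square-free part of the Cartier--Foata identity \cite{CF}.

\subsection{Building sets and paths}

Recurrences by removal of a vertex were used in this setting by Gruji\'c \cite{Gru}.

A \textit{building set} $B$ on $I$ is a hypergraph without repeated edges which contains all singletons and the union of any two of its edges that intersect. Its maximal edges partition $I$, and its \textit{components} are its restrictions to them. Its \textit{skeletons} are rooted forests defined recursively. If $I\in B$, choose a root $v\in I$ and attach to it the trees of a skeleton of $B-\{v\}$. In general, choose a skeleton of each component.

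\begin{corollary}
The number of skeletons of $B$ is $(-1)^{|I|}\chi_B(-1)$. If $B$ consists of the non-empty intervals of a path with $d$ vertices, this number is the Catalan number $\frac{1}{d+1}\binom{2d}{d}$.
\end{corollary}

\begin{proof}
By Theorem \ref{chi-n}, it is enough to compare the number of skeletons with $|\mathcal{A}_B|$. Both are multiplicative over components. If $I\in B$, the non-empty stable sets are the singletons, and Lemma \ref{down} with $n=1$ gives $|\mathcal{A}_B|=\sum_{v\in I}|\mathcal{A}_{B-\{v\}}|$. This is the recurrence that counts skeletons. For paths it becomes $a_d=\sum_{v=1}^d a_{v-1}a_{d-v}$ with $a_0=1$, which defines the Catalan numbers.
\end{proof}

\bigskip
\bigskip
\noindent{\bf Concluding remarks}

For one fixed acyclic orientation, the sieve of Lemma \ref{down} is closely related to the Möbius function of the lattice of order ideals of the associated poset. That function gives a classical proof of the reciprocity for order polynomials (see \cite[Chapter 2]{BS}), in which one identifies the order polynomial with a zeta polynomial, extends it to negative powers of the zeta function, computes the Möbius function and interprets its powers. Comparing $n$ colors with $n-1$ colors replaces these steps by a single count, made on the hypergraph itself.

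We have only considered the basic character. It would be interesting to know whether a weighted form of Lemma \ref{down} gives an equally short proof of the reciprocity theorem of \cite{Kar} for arbitrary characters.

\end{document}
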